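# The Decidability Frontier of the Core in Concurrent Stochastic Lossy Channel Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Concurrent stochastic lossy channel games model agents who act simultaneously and communicate through an unbounded, unreliable queue. Verifying a property on some or all profiles in the *core* of such a game is known to be decidable for almost-sure reachability and safety goals, and undecidable for almost-sure LTL goals. We determine the exact boundary. For every choice of the $\omega$-regular conditions that may be required almost surely or with positive probability, in the goals and in the property, we establish whether the two problems are decidable. In particular, almost-sure Büchi goals make the existential problem decidable and the universal problem undecidable. All decidable cases lie in $\mathbf F_{\omega^\omega}$, and this bound is tight. The main tool is an algorithm for conjunctions of positive-probability co-Büchi objectives in concurrent games where a coalition has no shared randomness. We also show that verifying Nash equilibria is undecidable already for two players with almost-sure reachability goals.

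## 1 Introduction

Rational verification asks how a multi-agent system behaves when its agents pursue their own goals. If agents can make binding agreements, the rational outcomes form the *core*: the strategy profiles in which no coalition of losers can guarantee the goals of all its members [15]. Given a property $\Gamma$, the problem E-Core asks whether some profile in the core satisfies $\Gamma$, and A-Core asks whether all do.

Stan, Najib, Lin and Abdulla [1] introduced these problems for *concurrent stochastic lossy channel games* (CSLCG). Their main theorem states that both are decidable when every goal is an almost-sure reachability or safety objective, and $\Gamma$ is an almost-sure conjunction of reachability, safety or Büchi conditions. They also show undecidability for almost-sure LTL goals. The gap between these results contains basic liveness goals, such as "almost surely, every request is answered". It also contains the goals that ask for positive probability.

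**Contributions:** We close this gap. An *atom* requires an $\omega$-regular condition to hold almost surely (AS) or with nonzero probability (NZ). Goals are conjunctions of atoms, and $\Gamma$ is a positive Boolean combination of atoms. In terms of the Manna–Pnueli hierarchy, we prove that E-Core is decidable in the following three cases and in no other (Theorem 17):

1. all AS conditions are recurrences (Büchi), and all NZ conditions are guarantees (reachability);
2. all conditions are persistences (co-Büchi), and the AS conditions in the goals are obligations (weak);
3. there are no AS conditions, and the conditions in $\Gamma$ are persistences.

The classification of A-Core follows by negating $\Gamma$. For the basic almost-sure objectives it gives the table below. Each entry reads E-Core / A-Core, with D for decidable and U for undecidable. The three bold entries form the main theorem of [1].

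| Goals \ Property | safety | reachability | Büchi | co-Büchi |
|---|---|---|---|---|
| reachability, safety | **D / D** | **D / D** | **D / D** | D / U |
| Büchi | D / D | D / U | D / U | U / U |
| co-Büchi | U / U | U / U | U / U | U / U |

Every decidable case is in the hyper-Ackermannian class $\mathbf F_{\omega^\omega}$, and the fragment of [1] is already complete for it (Theorem 19). The restriction to conjunctive goals cannot be dropped (Proposition 21). For Nash equilibria, which [1] leaves as future work, the analogue of its main theorem is false (Theorem 22).

The main difficulty lies in conjunctions of NZ atoms. Strategies see only states and players randomise independently. A coalition therefore cannot secretly toss a coin to decide which atom to pursue.

**Example 1.** At location $l$, player 1 plays $a$ or $b$ while player 2 plays $x$ or $y$. The pair $(b,x)$ leads to a sink $l_1$, the pair $(a,y)$ leads to a sink $l_2$, and the other pairs stay in $l$. Player 1 can force $\mathrm{NZ}(\Box\neg l_1)$, and she can force $\mathrm{NZ}(\Box\neg l_2)$. She cannot force both. Let $p_n$ be her probability of playing $b$ after $n$ rounds in $l$. If $\sum p_n=\infty$, then always playing $x$ reaches $l_1$ almost surely. Otherwise $\sum(1-p_n)=\infty$, and always playing $y$ reaches $l_2$ almost surely.

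Intersecting winning regions, as is done in [1, Section 6], is thus unsound for these strategies. Our proofs do not rely on the results of [1].

**Related Work:** Almost-sure Büchi and generalised Büchi games on lossy channels are decidable in the turn-based case [2, 8]. So are parity games under finite-memory strategies [3]. For one player, Baier, Bertrand and Schnoebelen [7] proved positive Büchi and almost-sure "Büchi and co-Büchi" undecidable, and our lower bounds adapt their reduction. Our fixpoints build on those for finite concurrent games [4, 5] and on the guarded fixpoints of [6].

For finite turn-based games, Graf, Lin and Majumdar [13] solve conjunctions of qualitative reachability and safety objectives. There, NZ conjuncts can be treated one at a time. Finite games with independently randomising teams are studied in [9]. Our distribution of objectives among successor states is akin to the *anchoring* used for equilibria of finite games in [10, 11].

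**Organization:** Sections 2 and 3 give the definitions. Section 4 characterises the core and proves the undecidability half of the classification. Section 5 solves games with almost-sure objectives, and Section 6 adds positive objectives. Section 7 contains the main theorem and the complexity bound. Section 8 treats disjunctive goals and Nash equilibria.

## 2 Preliminaries

We write $\preceq$ for the subword ordering and ${\uparrow}X$ for the upward closure of $X$. By Higman's lemma [16], antichains are finite and increasing sequences of upward-closed sets stabilise. The upward closure of a regular set is effectively regular.

An $\omega$-regular language is given by a deterministic parity automaton or an LTL formula. We use the following classes [17, 18].

- $\Sigma_1$ (*guarantee*): the languages of deterministic automata that accept by reaching an absorbing set. Their complements form $\Pi_1$ (*safety*).
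- $\Pi_2$ (*recurrence*) and $\Sigma_2$ (*persistence*): the languages of deterministic Büchi and co-Büchi automata, respectively.
- $\Delta_2=\Pi_2\cap\Sigma_2$ (*obligation*): the languages of deterministic weak automata. Every run of such an automaton is eventually always accepting or eventually always rejecting.

Each class is closed under finite intersection, and the corresponding automata can be computed in elementary time. By Landweber's theorem [17], a language is outside $\Sigma_2$ exactly when its deterministic parity automaton has a reachable rejecting loop contained in an accepting loop. A language is *trivial* if membership depends only on the first letter.

## 3 Lossy Channel Games

### 3.1 Arenas and Strategies

An *arena* has finite sets $\mathrm{Agt}$ of players, $L$ of locations, $M$ of messages and $\mathrm{Act}_i$ of actions. It also has an initial location $l_0$, a loss rate $\lambda\in(0,1)$ and a table $\mathrm{Tab}$. A *state* is a word $lw\in S=L\cdot M^*$, and the initial state is $l_0\epsilon$.

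The table maps a location and a joint action to a distribution over pairs of a location and an operation. The operation $\mathit{nop}$ leaves the channel unchanged, $!m$ turns $w$ into $mw$, and $?m$ turns $wm$ into $w$. After the operation, each message is lost independently with probability $\lambda$. We write $p(t\mid s,a)$ for the resulting transition probability and $\mathrm{Post}(s,a)$ for its support.

At state $s$, player $i$ has a nonempty set $\mathrm{Act}_i(s)$ of allowed actions. This set depends only on the location and on the oldest message, if there is one. Allowed joint actions only produce operations that are defined.

A *strategy* maps each history, that is, each nonempty sequence of states, to a distribution over allowed actions. Players randomise independently. A strategy of a coalition is a tuple of strategies of its members.

The following finite attractor property is standard [7].

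**Lemma 2.** *Fix any profile and starting state.*

*(a) Almost surely, the channel is empty infinitely often.*

*(b) Let $e\in S$ and $E\subseteq S$. Suppose that after every history ending in $e$, the set $E$ is visited within $r$ steps with probability at least $c>0$. Then almost every play that visits $e$ infinitely often visits $E$ infinitely often.*

*Proof.* The channel length $n_t$ satisfies $\mathbb E[n_{t+1}]\le(1-\lambda)(\mathbb E[n_t]+1)$. So its expectation is bounded, and $\liminf n_t<\infty$ almost surely by Fatou's lemma. Given the past, $n_{t+1}=0$ has probability at least $\lambda^{n_t+1}$. Lévy's conditional Borel–Cantelli lemma now gives (a). Applied to visits to $e$ at least $r$ steps apart, it gives (b). ∎

### 3.2 Objectives

A *valuation* maps states to letters, with a regular preimage for each letter. An $\omega$-regular language $\varphi$ and a valuation define a set of plays. The *atoms* $\mathrm{AS}(\varphi)$ and $\mathrm{NZ}(\varphi)$ hold under a profile if this set has probability $1$, respectively positive probability. Each atom has its own valuation.

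A CSLCG is an arena with a *goal* $\Phi_i$ for each player $i$. A goal is a possibly empty conjunction of atoms. A player is a *winner* of a profile if her goal holds, and a *loser* otherwise. A coalition $C$ *forces* $\Psi$ if it has a strategy under which $\Psi$ holds against all strategies of the other players. For $C=\mathrm{Agt}$, this means that $\Psi$ is satisfiable.

**Remark 3.** In [1] the sets $\mathrm{Act}_i(s)$ are derived from $\mathrm{Tab}$. They have the form assumed above, so our algorithms apply. Our two-player reductions let one player dequeue on her own, as the examples of [1] do. If a dequeue must be enabled by both players, let the passive player consent or refuse. A refused dequeue then leads to $\mathit{stop}$ in Proposition 21, and elsewhere to a sink violating every nonempty goal.

## 4 Verifying the Core

A profile is in the *core* if no nonempty set $C$ of its losers forces $\bigwedge_{i\in C}\Phi_i$.

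**Definition 4.** A *fragment* is a tuple $(\mathcal A,\mathcal N,\mathcal A',\mathcal N')$ of sets of nontrivial $\omega$-regular languages, with $\mathcal A'\cup\mathcal N'\neq\emptyset$. In its instances, goals use AS atoms over $\mathcal A$ and NZ atoms over $\mathcal N$. The property $\Gamma$ is a positive Boolean combination of AS atoms over $\mathcal A'$ and NZ atoms over $\mathcal N'$. The fragment is *tame* if one of the following holds:

- **(I)** $\mathcal A\cup\mathcal A'\subseteq\Pi_2$ and $\mathcal N\cup\mathcal N'\subseteq\Sigma_1$;
- **(II)** $\mathcal A\subseteq\Delta_2$ and $\mathcal A'\cup\mathcal N\cup\mathcal N'\subseteq\Sigma_2$;
- **(III)** $\mathcal A=\mathcal A'=\emptyset$ and $\mathcal N'\subseteq\Sigma_2$.

Excluding trivial languages costs nothing, since their atoms can be evaluated on the initial state.

**Proposition 5.** *Some profile in the core satisfies $\Gamma$ if and only if there is $I\subseteq\mathrm{Agt}$ such that*

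*(a) $\Gamma\wedge\bigwedge_{i\in I}\Phi_i$ is satisfiable, and*

*(b) no nonempty $C\subseteq\mathrm{Agt}\setminus I$ forces $\bigwedge_{i\in C}\Phi_i$.*

*Proof.* Given a profile in the core satisfying $\Gamma$, let $I$ be its set of winners. Conversely, the losers of a profile witnessing (a) lie outside $I$, so that profile is in the core by (b). ∎

The characterisation used in [1, 14] also requires the players outside $I$ to lose. It is important to omit this requirement. A losing reachability goal and a Büchi property would together give the undecidable condition $\Psi_3$ below.

### 4.1 A Gadget for Boundedness

Let $\mathcal S$ be a lossy channel system with one channel, locations $Q$, messages $M$ and initial state $q_0\epsilon$. It is *bounded* if it has finitely many reachable states. Boundedness is undecidable [19].

Adapting [7], we build a one-player arena $\mathcal D$ with two new messages $\sharp,\flat$. Its actions are the following rules, each allowed whenever its operation is defined:

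- the rules of $\mathcal S$, and $\mathit{nop}$ rules from each $q\in Q$ to $q$, to $\mathit{test}$ and to $c_\sharp$;
- $\mathit{test}\xrightarrow{?m}c_\sharp$ for $m\in M$, and $\mathit{test}\xrightarrow{nop}\mathit{fail}\xrightarrow{nop}c_\sharp$;
- $c_\sharp\xrightarrow{!\sharp}c_\sharp\xrightarrow{?\sharp}c_\flat\xrightarrow{!\flat}c_\flat\xrightarrow{?\flat}q_0$.

**Lemma 6.** *If $\mathcal S$ is unbounded, some strategy in $\mathcal D$ satisfies $\mathrm{AS}(\Box\Diamond\mathit{test})$, $\mathrm{AS}(\Diamond\Box\neg\mathit{fail})$ and $\mathrm{NZ}(\Box\neg\mathit{fail})$. If $\mathcal S$ is bounded, then $\Box\Diamond\mathit{test}\wedge\Diamond\Box\neg\mathit{fail}$ has probability $0$ under every strategy.*

*Proof.* By induction, the channel is in $M^*\flat^*$ at $Q\cup\{\mathit{test},\mathit{fail}\}$, in $\sharp^*M^*\flat^*$ at $c_\sharp$, and in $\flat^*\sharp^*$ at $c_\flat$. In particular, leaving $c_\flat$ leaves a word in $\flat^*$. Hence, if $qw\flat^n$ is reachable in $\mathcal D$ with $q\in Q$ and $w\in M^*$, then $qw$ is reachable in $\mathcal S$.

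Suppose that $\mathcal S$ never holds more than $N$ messages. Each move to $\mathit{test}$ loses all messages of $M$ with conditional probability at least $\lambda^N$, and then $\mathit{fail}$ is forced. So infinitely many tests almost surely cause infinitely many failures.

For the other case, note that the player can almost surely *restart* from $q_0\epsilon$. She goes to $c_\sharp$, writes $\sharp$ until she can read one, does the same with $\flat$, and waits at $q_0$ until the channel is empty. Each phase ends almost surely by Lemma 2. She can therefore almost surely reach any reachable state of $\mathcal S$: she attempts a fixed run and restarts whenever the losses depart from it.

If $\mathcal S$ is unbounded, she plays in rounds $n=1,2,\dots$. In round $n$ she reaches a state with at least $n$ messages, moves to $\mathit{test}$, reads if possible, and restarts. Round $n$ fails with conditional probability at most $\lambda^n$. We conclude from $\sum\lambda^n<\infty$ and $\prod(1-\lambda^n)>0$. ∎

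Record in the location whether $\mathit{fail}$ has occurred, and let $\mathit{test}^\circ$ mean $\mathit{test}$ with no earlier failure. Each of the following is satisfiable in $\mathcal D$ exactly when $\mathcal S$ is unbounded:

$$\Psi_1=\mathrm{NZ}(\Box\Diamond\mathit{test}^\circ),$$
$$\Psi_2=\mathrm{AS}(\Box\Diamond\mathit{test})\wedge\mathrm{AS}(\Diamond\Box\neg\mathit{fail}),$$
$$\Psi_3=\mathrm{AS}(\Box\Diamond\mathit{test})\wedge\mathrm{NZ}(\Box\neg\mathit{fail}).$$

Each single atom of $\Psi_2$ and $\Psi_3$ is always satisfiable, by testing forever or by never testing.

### 4.2 Undecidable Fragments

**Lemma 7.** *Let $R$ be a set of locations and $\varphi$ an $\omega$-regular language. One can add a deterministic finite-state monitor to the locations, and choose a valuation, so that $\varphi$ expresses*

*(a) $\Box\Diamond R$, if $\varphi\notin\Sigma_2$;*

*(b) $\Diamond\Box\neg R$, if $\varphi\notin\Pi_2$;*

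*(c) $\Box\neg R$, if $\varphi\notin\Sigma_1$;*

*(d) $\bigcirc R$, if $\varphi$ is nontrivial.*

*Proof.* The monitor emits one letter per round, and the valuation returns that letter.

(a) Landweber's theorem gives nonempty words $u,x,y$ such that $uz_1z_2\cdots$, with all $z_i\in\{x,y\}$, is in $\varphi$ exactly when infinitely many $z_i$ are $y$. The monitor emits $u$ and then blocks. A block is $y$ if $R$ was visited during the preceding block, and $x$ otherwise.

(b) Apply (a) to the complement of $\varphi$.

(c) Some word of $\varphi$ has no prefix that guarantees acceptance. Take a state that recurs in its run. This gives words $u,x$ and an ultimately periodic word $z$ with $ux^\omega\in\varphi$ and $ux^nz\notin\varphi$ for all $n$. The monitor emits $u$, then copies of $x$ until $R$ has been visited, then $z$.

(d) There are ultimately periodic words inside and outside $\varphi$ with the same first letter. The second location determines which of them is emitted. ∎

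**Proposition 8.** *E-Core is undecidable on every fragment that is not tame.*

*Proof.* We use Lemma 7 to express atoms in the fragment, and we use two constructions.

In the *direct* construction, the arena is $\mathcal D$ and the player has a satisfiable goal $\Phi$. The core consists of the strategies satisfying $\Phi$. So E-Core asks whether $\Phi\wedge\Gamma$ is satisfiable.

In the *exit* construction, player 1 first chooses between entering $\mathcal D$ and a sink $\mathit{exit}$. The property $\Gamma$ is $\mathrm{AS}(\bigcirc\mathit{exit})$ or $\mathrm{NZ}(\bigcirc\mathit{exit})$; at least one of these is available. We choose a goal $\Phi_1$ incompatible with $\Gamma$, and any other player has the empty goal. Then the instance is positive exactly when player 1 cannot force $\Phi_1$.

Consider the first of the following cases that applies.

*Case 1: $\mathcal N'\not\subseteq\Sigma_2$.* Use the direct construction with the empty goal and $\Gamma=\Psi_1$.

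*Case 2: $\mathcal N\not\subseteq\Sigma_2$.* Since (III) fails, $\mathcal A\cup\mathcal A'\ne\emptyset$. Use the exit construction. If $\mathcal A'\neq\emptyset$, take $\Phi_1=\Psi_1$ and $\Gamma=\mathrm{AS}(\bigcirc\mathit{exit})$. Otherwise take $\Phi_1=\Psi_1\wedge\mathrm{AS}(\bigcirc\neg\mathit{exit})$ and $\Gamma=\mathrm{NZ}(\bigcirc\mathit{exit})$. Player 1 forces $\Phi_1$ exactly when $\mathcal S$ is unbounded.

*Case 3: $\mathcal A\not\subseteq\Pi_2$.* Use the exit construction, with $\mathcal D$ controlled by a second player and $\Phi_1=\mathrm{AS}(\Diamond\Box\neg(\mathit{test}^\circ\vee\mathit{exit}))$. Player 1 forces $\Phi_1$ exactly when $\mathcal S$ is bounded.

*Case 4: none of the above.* Since (II) fails, $\mathcal A\cup\mathcal A'\not\subseteq\Sigma_2$. So $\mathrm{AS}(\Box\Diamond\mathit{test})$ is available in the goal or in the property. Since (I) fails, $\mathcal A'\not\subseteq\Pi_2$ or $\mathcal N\cup\mathcal N'\not\subseteq\Sigma_1$. So the second atom of $\Psi_2$ or of $\Psi_3$ is available too. If at least one of the two atoms can be placed in $\Gamma$, use the direct construction. Otherwise both can be placed in the goal, and we use the exit construction. ∎

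## 5 Almost-Sure Objectives are Effective

Fix a coalition $C$, and call the other players the *opponent*. We take the product of the arena with deterministic automata for the relevant atoms. The automata are stored in the location and are updated by the letter of the state being left. This update is a regular function of the state. Histories and strategies are unchanged, and Lemma 2 still holds.

States are compared by $\preceq$ when they have the same location. Each set $\mathrm{Post}(s,a)$ is finite and downward closed. Therefore, for regular $X$, the set
$$\{s: a\text{ is allowed at }s\text{ and }\mathrm{Post}(s,a)\cap X\neq\emptyset\}$$
is effectively regular, and depends only on the minimal elements of $X$.

A *support* at $s$ is a product $A=\prod_{i\in C}A_i$ with $\emptyset\ne A_i\subseteq\mathrm{Act}_i(s)$. The letter $b$ ranges over the allowed joint actions of the opponent. There is exactly one if $C=\mathrm{Agt}$. We put $\mathrm{Post}(s,A,b)=\bigcup_{a\in A}\mathrm{Post}(s,a,b)$.

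A history is *consistent* with a strategy $\sigma$ of $C$ if it has positive probability against some opponent strategy. Suppose that $\sigma$ forces $\mathrm{AS}(\alpha)$ for a prefix-independent $\alpha$. Then so does its residual strategy after each consistent history $h$, since the opponent can first play towards $h$ and then play any strategy.

### 5.1 Guarded Operators

The *depth* of $t$ in a set $X\ni t$ is the largest $d$ for which $X$ contains a chain $t_1\prec\dots\prec t_d=t$. The set $X^{\le r}$ of elements of depth at most $r$ is a union of $r$ antichains, hence finite. It is computable when $X$ is regular. Indeed, if $X$ has an $N$-state automaton, an element with at least $rN$ messages can be pumped down $r$ times.

A monotone operator $O(X,Y)$ is *guarded* if it effectively preserves regularity and, for some $r$, depends only on $X^{\le r}$ and $(S\setminus Y)^{\le r}$.

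**Lemma 9.** *If $O$ is guarded, the iterations defining $\mu X.\nu Y.O(X,Y)$ and $\nu Y.\mu X.O(X,Y)$ terminate. Both sets are thus effectively regular.*

*Proof.* Let $U_d(X)$ be the upward closure of the elements of depth at least $d$ in $X$. It is monotone in $X$, and its minimal elements are the elements of depth exactly $d$. So the *signature* $(U_1(X),\dots,U_r(X))$ determines $X^{\le r}$.

Along an increasing sequence of sets, the signature stabilises by Higman's lemma. In each inner or outer iteration, the next approximant depends only on the signature of the current one, or of its complement for a greatest fixpoint. The iteration ends as soon as this signature repeats. ∎

### 5.2 Büchi and co-Büchi Objectives

**Lemma 10.** *For regular $F$, the set $W$ of states from which $C$ forces $\mathrm{AS}(\Box\Diamond F)$ is effectively regular.*

*Proof.* Let $O(X,Y)$ be the set of states $s$ having a support $A$ such that

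- $\mathrm{Post}(s,A,b)\subseteq Y$ for all $b$, and
- $s\in F$, or $\mathrm{Post}(s,A,b)\cap X\ne\emptyset$ for all $b$.

This operator is guarded. We show that $W$ equals $Z=\nu Y.\mu X.O(X,Y)$.

Let $X_0=\emptyset$ and $X_{n+1}=O(X_n,Z)$, so that $Z=X_N$ for some $N$. At $s\in X_{n+1}\setminus X_n$, the coalition plays uniformly on a witnessing support. The play stays in $Z$. From each $s\in Z$, it visits $F$ within $N$ steps with probability at least some $c(s)>0$, whatever the opponent does. There are finitely many states with empty channel, so Lemma 2 gives $Z\subseteq W$.

Conversely, let $X=\mu X.O(X,W)$, and suppose that $\sigma$ wins from a state outside $X$. After every consistent history, the support $A$ used by $\sigma$ keeps the play in $W$. If the current state $s$ is outside $X$, it follows that $s\notin F$ and that $\mathrm{Post}(s,A,b)\cap X=\emptyset$ for some $b$. By always playing such a $b$, the opponent avoids $F$ forever, a contradiction. Hence $W\subseteq\mu X.O(X,W)$, which gives $W\subseteq Z$. ∎

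**Lemma 11.** *For regular $F$, the set of states from which $\mathrm{AS}(\Diamond\Box F)$ is satisfiable is effectively regular.*

*Proof.* The set $G=\nu Y.\{s\in F:\exists a\ \mathrm{Post}(s,a)\subseteq Y\}$ is reached after some finite number $N$ of iterations, by Lemma 9. We claim that $\mathrm{AS}(\Diamond\Box F)$ is satisfiable exactly when $\mathrm{AS}(\Box\Diamond G)$ is. Lemma 10 then applies.

Once in $G$, the players can stay in $G\subseteq F$ forever, which gives one direction. From $s\notin G$, every profile visits $S\setminus F$ within $N$ steps with probability at least some $c(s)>0$. By Lemma 2(b), almost every play satisfying $\Diamond\Box F$ visits each empty-channel state outside $G$ finitely often. By Lemma 2(a), it visits $G$ infinitely often. ∎

## 6 Conjunction of Objectives

Let $F$ be regular. Let $\alpha=\Box\Diamond F$, or let $\alpha=\Diamond\Box F$ and $C=\mathrm{Agt}$. For $j$ in a finite index set, let
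$$\beta_j=\Diamond T_j\vee\Diamond\Box B_j,$$
where $T_j$ and $B_j$ are regular, $T_j$ is absorbing, and $B_j\subseteq F$. All these conditions are prefix-independent on plays. For a set $P$ of indices, let $V_P$ be the set of states from which $C$ forces
$$\mathrm{AS}(\alpha)\wedge\bigwedge_{j\in P}\mathrm{NZ}(\beta_j).$$

**Theorem 12.** *Every set $V_P$ is effectively regular.*

The proof is by induction on $|P|$ and occupies this section. The set $W=V_\emptyset$ is given by Lemma 10 or 11. Fix $P=\{1,\dots,k\}$ with $k\ge1$, and assume that $V_R$ has been computed for all $R\subsetneq P$.

### 6.1 Delegating Objectives

A support $A$ at $s$ is *safe* if $\mathrm{Post}(s,A,b)\subseteq W$ for all $b$. A *pair* is a couple $(j,b)$ with $j\in P$. There are at most $K=k\prod_{i\notin C}|\mathrm{Act}_i|$ pairs at each state. A state is *long* if it has at least $K$ messages, and *short* otherwise.

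A *label for $t$ over $X$* is a set $R\subseteq P$ such that either $R\ne P$ and $t\in V_R$, or $R=P$ and $t\in X$. It lists the objectives that will be pursued if $t$ is the next state.

Define $\mathrm{Step}(X,Y)$ as the set of $s\in W$ satisfying one of two conditions.

**(0)** $s\in T_j\cap V_{P\setminus\{j\}}$ for some $j\in P$.

**(1)** There are a safe support $A$, an action $a\in A$, and a finite set $D$ of states with labels $\ell(t)$ over $X$, such that every pair $(j,b)$ is

- *delegated*: some $t\in D\cap\mathrm{Post}(s,A,b)$ has $j\in\ell(t)$; or
- *kept*: $s\in B_j$ and $\mathrm{Post}(s,a,b)\subseteq Y\setminus D$.

If $k\ge2$ and $s$ is long, all pairs must be delegated.

We show that $V_P=\mu X.\nu Y.\mathrm{Step}(X,Y)$.

**Lemma 13.** *The operator $\mathrm{Step}$ is guarded.*

*Proof.* It is monotone. Condition (0) and the safety of a support are fixed regular conditions.

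If $k=1$, condition (1) says that for some safe $A$ and some $a\in A$, every $b$ satisfies
$$\mathrm{Post}(s,A,b)\cap X\ne\emptyset,\quad\text{or}\quad s\in B_1\text{ and }\mathrm{Post}(s,a,b)\subseteq Y.$$
To see that this is sufficient, put in $D$ one successor in $X$ for each $b$ that has one. The displayed condition is guarded.

Let $k\ge2$. There are finitely many short states. For them, only states with at most $K$ messages matter, and such states have depth at most $K+1$ in any set.

For a long state, we may assume $|D|\le K$ by retaining one witness for each pair. Suppose that $t\in D$ has depth greater than $K$ in the set $V_{\ell(t)}$ or $X$ required by its label. Then $K$ elements of that set, all of depth at most $K$, lie below $t$. One of them is not in $D$. It can replace $t$, because the sets $\mathrm{Post}(s,A,b)$ are downward closed.

So $D$ can be chosen within a computable finite set that depends on $X$ only through $X^{\le K}$. Finally, each condition $t\in\mathrm{Post}(s,A,b)$ is regular in $s$. ∎

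### 6.2 Soundness

**Lemma 14.** $\mu X.\nu Y.\mathrm{Step}(X,Y)\subseteq V_P$.

*Proof.* By induction on the outer iteration, it suffices to show that $X\subseteq V_P$ and $Y\subseteq\mathrm{Step}(X,Y)$ imply $Y\subseteq V_P$. Fix a witness of (0) or (1) for each state of $Y$. The coalition starts in a *main mode*, in which the current state $s$ is in $Y$.

In case (0), it switches to a winning strategy for $V_{P\setminus\{j\}}$.

In case (1), at time $n\geq0$, each member $i$ uses a distribution with support $A_i$ that gives $a_i$ probability at least $1-2^{-n-1}$. On seeing the next state $t$, the coalition proceeds as follows.

- If $t\in D$, it switches to a winning strategy for $V_{\ell(t)}$.
- If $t\in\mathrm{Post}(s,a,b)$ for some kept pair $(j,b)$, it stays in main mode.
- Otherwise it switches to a winning strategy for $W$, which contains $t$ because $A$ is safe.

These decisions depend only on the history of states.

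Every strategy adopted at a switch forces $\mathrm{AS}(\alpha)$. A play that never switches stays in $\bigcup_jB_j\subseteq F$. Hence $\mathrm{AS}(\alpha)$ holds.

Fix $j$ and an opponent strategy. Suppose that with positive probability, in main mode, case (0) occurs or the opponent plays some $b$ with $(j,b)$ delegated. Then with positive probability the play visits $T_j$ or the coalition adopts a strategy forcing $\mathrm{NZ}(\beta_j)$.

Otherwise, in main mode, the opponent almost surely plays only actions $b$ with $(j,b)$ kept. The coalition then plays the designated action $a$ in every round with probability at least $\prod_n(1-2^{-n-1})^{|C|}>0$. On this event the play stays in main mode and in $B_j$. In both cases $\mathrm{NZ}(\beta_j)$ holds. ∎

### 6.3 Completeness

A winning strategy may use its infinite memory to favour different objectives in different places. We attach a numerical value to each objective, and extract a fixpoint from the histories at which the product of these values is nearly maximal.

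**Lemma 15.** $V_P\subseteq\mu X.\nu Y.\mathrm{Step}(X,Y)$.

*Proof.* Let $X$ denote this fixpoint. Every $Y$ with $Y\subseteq\mathrm{Step}(X,Y)$ is contained in $X$. In particular, $X$ contains every state of $W$ that satisfies (0), or at which all pairs can be delegated with labels over $X$.

Suppose that $\sigma$ wins from a state of $V_P\setminus X$. Call the histories consistent with $\sigma$ *nodes*. At a node $h$ ending in $s$, the support $A(h)$ of $\sigma(h)$ is safe. The *$b$-children* of $h$ are the nodes $ht$ with $t\in\mathrm{Post}(s,A(h),b)$. We write $p(t\mid h,b)$ for their probabilities under $\sigma$ and $b$.

Let $\mathrm{win}(h)$ be the set of $j\in P$ for which the residual of $\sigma$ at $h$ forces $\mathrm{NZ}(\beta_j)$. The last state of $h$ is in $V_{\mathrm{win}(h)}$. Put
$$H_0=\{h:\mathrm{win}(h)=P\text{ and }h\text{ ends outside }X\}.$$
This set contains the root. A label of a node will mean a label over $X$ for its last state. Each node outside $H_0$ receives the label $\mathrm{win}(h)$.

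For a node in $H_0$, every proper subset of $P$ is a possible label. Such a node does not end in any $T_j$, since (0) would then hold. Finally, let $\gamma_j(h)$ be $1$ if $h$ ends in $B_j$, and $1/2$ otherwise.

**Step 1: values.** We construct a nonempty set $H\subseteq H_0$, labels for all nodes outside $H$, and functions $u_1,\dots,u_k$ from nodes to $[0,1]$. Each $u_j$ is positive exactly on $H$. At every $h\in H$, each pair $(j,b)$ will either be *settled*, meaning that some $b$-child outside $H$ has $j$ in its label, or satisfy
$$u_j(h)\le\gamma_j(h)\sum_tp(t\mid h,b)\,u_j(ht).\tag{$*$}$$

We define $H_0\supseteq H_1\supseteq\dots\supseteq H_k$ in turn, giving the nodes of $H_{j-1}\setminus H_j$ the label $P\setminus\{j\}$.

At stage $j$, call $b$ *open* at $h\in H_{j-1}$ if no $b$-child outside $H_{j-1}$ has $j$ in its label. The labels assigned in stages $1,\dots,j-1$ all contain $j$. So if $b$ is open, every $b$-child $h'$ outside $H_{j-1}$ lies outside $H_0$ and has $j\notin\mathrm{win}(h')$.

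Let $u^0$ be the indicator function of $H_{j-1}$. Let $u^{n+1}$ vanish outside $H_{j-1}$, and on $H_{j-1}$ put
$$u^{n+1}(h)=\min_{b\text{ open}}\ \gamma_j(h)\sum_tp(t\mid h,b)\,u^n(ht),$$
where an empty minimum is $1$. These functions decrease to a limit $u_j$, which satisfies $(*)$ for every open $b$. Put $H_j=\{h:u_j(h)>0\}$.

Suppose that $H_j$ is empty. Then every node of $H_{j-1}$ has an open action. Give a finite play the payoff $0$ if it leaves $H_{j-1}$, and otherwise the product of the factors $\gamma_j$ at the nodes from which it moves. From each $h\in H_{j-1}$ we have $u^n(h)\le1/2$ for some $n\geq1$. So a pure $n$-step strategy using open actions makes the expected payoff at most $1/2$.

Let the opponent concatenate such strategies while the play is in $H_{j-1}$. When the play exits at a node $h'$, he switches to a strategy giving $\beta_j$ probability $0$. Such a strategy exists because $j\notin\mathrm{win}(h')$.

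After $m$ phases the expected payoff is at most $2^{-m}$. Hence almost every play that stays in $H_{j-1}$ is outside $B_j$ infinitely often. Such a play also avoids $T_j$. Thus $\beta_j$ has probability $0$ from $h$, contradicting $j\in\mathrm{win}(h)$. So $H_j\ne\emptyset$.

Put $H=H_k$, and reset each $u_j$ to $0$ outside $H$. If $(j,b)$ is not settled at $h\in H$, then $b$ was open at stage $j$. Moreover, no $b$-child lies in $H_j\setminus H$, since the labels of those nodes contain $j$. So the reset preserves $(*)$.

**Step 2: compactness.** Let $U(h)=\prod_ju_j(h)$ and $U^*=\sup_HU>0$. We show that $U^*$ is approached by nodes ending in a finite set of states.

Suppose first that $k=1$. At each node of $H$ some pair is unsettled, since otherwise its last state would be in $X$. Starting from $h\in H$, let the opponent play unsettled actions. Stop on leaving $H$ or on reaching an empty channel. This happens almost surely by Lemma 2.

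By $(*)$, the stopped process $u_1$ is a bounded submartingale. So some stopping node $h'$ has $u_1(h')\ge u_1(h)>0$. This node is in $H$, and therefore its channel is empty. Thus $U^*$ is approached on states with empty channel.

Now let $k\ge2$, and put $c=\min(\lambda,1-\lambda)^{K-1}$. From a long state, any set of fewer than $K$ successors has probability at most $1-c$. Indeed, at least $K-1$ messages remain after the operation. Condition on everything except the fate of $K-1$ of them. Then $K$ different channel lengths are possible, each with probability at least $c$.

We claim that every $h\in H$ with $U(h)>(1-c)U^*$ ends in a short state. Suppose that it ends in a long state. We delegate all pairs as follows.

- A settled pair chooses a witnessing child outside $H$, with its label.
- Consider an unsettled pair $(j,b)$ with fewer than $K$ $b$-children in $H$. By $(*)$, one of them, $h'$, satisfies $u_j(h')\ge u_j(h)/(1-c)$. Choose it, with the label
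$$\{i\in P:u_i(h')\ge u_i(h)/(1-c)\}.$$
This label contains $j$ and depends only on $h'$. It differs from $P$, since otherwise $U(h')>U^*$.
- Each remaining pair $(j,b)$ has at least $K$ $b$-children in $H$. In turn, each chooses one that no other pair has chosen, with the label $\{j\}\neq P$.

So the last state of $h$ is in $X$, a contradiction. This proves the claim.

**Step 3: a post-fixpoint.** Write $u=(u_1,\dots,u_k)$. By Step 2, there is a sequence in $H$ with constant last state along which $u$ converges to a vector $v$ with $\prod_jv_j=U^*$. In particular, all $v_j$ are positive.

Let $Y$ be the set of states $s$ for which some sequence $h_n\in H$, ending in $s$, has $u(h_n)\to v$. Then $Y$ is nonempty and disjoint from $X$. If $k\ge2$, its states are short. We show that $Y\subseteq\mathrm{Step}(X,Y)$, which is the desired contradiction.

Take $s\in Y$ and a corresponding sequence $h_n$. After passing to a subsequence, we may assume the following.

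- The support $A=A(h_n)$ is constant, and one fixed $a\in A$ is a most probable action of every $\sigma(h_n)$.
- For each successor $t$, either all $h_nt$ are in $H$, or all are outside $H$ and have the same label.
- For each successor $t$, the vectors $u(h_nt)$ converge to some $z(t)$.

Let $D$ consist of the successors $t$ with $z(t)\ne v$. Every other successor is in $Y$. If $h_nt\notin H$, then $z(t)=0$, and we give $t$ the label of $h_nt$. If $h_nt\in H$ and $t\in D$, we give $t$ the label $\{j:z_j(t)\ge v_j\}$. This is a proper subset of $P$, since otherwise $\prod_jz_j(t)>U^*$.

Let $(j,b)$ be a pair that is not delegated. It is unsettled, so $(*)$ holds at every $h_n$. Each $t\in\mathrm{Post}(s,A,b)$ has $z_j(t)\le v_j$, with strict inequality if $t\in D$. Each $t\in\mathrm{Post}(s,a,b)$ also satisfies
$$p(t\mid h_n,b)\ge p(t\mid s,a,b)/|A|>0.$$
Let $n\to\infty$ in $(*)$. Since $v_j>0$, we obtain $\gamma_j(h_n)=1$ and $z_j(t)=v_j$ for every $t\in\mathrm{Post}(s,a,b)$. That is, $s\in B_j$ and $\mathrm{Post}(s,a,b)\subseteq Y\setminus D$. The pair is kept, so $s\in\mathrm{Step}(X,Y)$. ∎

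Theorem 12 follows from Lemmas 9, 13, 14 and 15.

## 7 Decidability of E-Core and A-Core

Case (III) needs one further observation. In the absence of an opponent and of AS atoms, NZ atoms never conflict.

**Lemma 16.** *If each of $\mathrm{NZ}(\beta_1),\dots,\mathrm{NZ}(\beta_m)$ is satisfiable, then so is their conjunction.*

*Proof.* Let $\sigma^j$ satisfy $\mathrm{NZ}(\beta_j)$, and let $\rho_j$ be its probability measure restricted to $\beta_j$. If some single play has positive $\rho_j$-measure, fix such a play $\pi_j$. Otherwise, the number of cylinders of length $n$ with positive $\rho_j$-measure tends to infinity with $n$.

For large $n$, we can therefore choose histories $h_j$ of length $n$ and positive $\rho_j$-measure, such that $h_j$ is a prefix of $\pi_j$ when the latter is defined, and $h_i=h_j$ for $i\neq j$ only if $\pi_i=\pi_j$.

Play uniformly until the history has length $n$, and follow $\sigma^j$ after $h_j$. If several indices share a history, any one of their profiles gives positive probability to their common play. ∎

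For a set $\mathcal L$ of languages, let $\overline{\mathcal L}$ be the set of their complements.

**Theorem 17 (Main theorem).** *On a fragment $(\mathcal A,\mathcal N,\mathcal A',\mathcal N')$:*

1. *E-Core is decidable if and only if the fragment is tame.*
2. *A-Core is decidable if and only if $(\mathcal A,\mathcal N,\overline{\mathcal N'},\overline{\mathcal A'})$ is tame.*

*Proof.* A-Core holds for $\Gamma$ exactly when E-Core fails for $\neg\Gamma$. Negation exchanges $\mathrm{AS}(\varphi)$ with $\mathrm{NZ}(\neg\varphi)$, so the second statement follows from the first. By Proposition 8, it remains to decide E-Core on tame fragments.

In cases (I) and (II), put $\Gamma$ in disjunctive normal form and apply Proposition 5. This leaves finitely many questions of the form "does $C$ force a given conjunction of atoms?". In each of them, merge the AS atoms into a single atom $\mathrm{AS}(\alpha)$.

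In case (I), $\alpha=\Box\Diamond F$ in the product arena. Each NZ condition is $\Diamond T_j$ with $T_j$ absorbing. Apply Theorem 12 with $B_j=\emptyset$.

In case (II), $\alpha=\Diamond\Box F$ and each NZ condition is $\Diamond\Box B'_j$. In the presence of $\mathrm{AS}(\alpha)$, we may replace $B'_j$ by $B_j=B'_j\cap F$. We put $T_j=\emptyset$. For question (a) of Proposition 5, we have $C=\mathrm{Agt}$, so Theorem 12 applies. For question (b), $\alpha$ comes from the goals alone and is given by a weak automaton. Hence $\alpha=\Box\Diamond F$ on plays, and Theorem 12 applies again.

In case (III), Lemma 16 gives one profile that satisfies every satisfiable atom of the goals and of $\Gamma$. Its losers lose under every profile, so it is in the core. It satisfies $\Gamma$ if any profile does. Thus E-Core is the satisfiability problem for $\Gamma$, which is the instance of case (II) with empty goals. ∎

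The almost-sure setting of [1] is the following special case, from which the table in the introduction is read off.

**Corollary 18.** *Let $\mathcal N=\mathcal N'=\emptyset$ and $\mathcal A\ne\emptyset$.*

- *E-Core is decidable exactly when $\mathcal A\cup\mathcal A'\subseteq\Pi_2$, or $\mathcal A\subseteq\Delta_2$ and $\mathcal A'\subseteq\Sigma_2$.*
- *A-Core is decidable exactly when $\mathcal A\subseteq\Pi_2$ and $\mathcal A'\subseteq\Pi_1$, or $\mathcal A\subseteq\Delta_2$ and $\mathcal A'\subseteq\Pi_2$.*

The classification is the same if coalitions may correlate their actions. One then allows every nonempty set of joint actions as a support, and the proofs are unchanged.

Recall that $\mathbf F_{\omega^\omega}$ consists of the problems decidable in time $F_{\omega^\omega}(f(n))$ for some multiply-recursive $f$, where $F_{\omega^\omega}$ is the fast-growing function of index $\omega^\omega$ [20].

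**Theorem 19.** *In every decidable case, E-Core and A-Core belong to $\mathbf F_{\omega^\omega}$. Both are $\mathbf F_{\omega^\omega}$-complete when goals and properties are almost-sure reachability or safety objectives.*

*Proof.* The algorithm performs an elementary number of iterations as in Lemma 9, each nested at most twice. Call one evaluation of an operator a *step*. A step takes elementary time in the size of the input and of the automata in memory.

Whenever the signature of an approximant grows, choose a *witness* $(d,t)$, where $t$ is a minimal element of the new $U_d$ that is not in the previous $U_d$. Give a dummy witness to the first outer approximant and to the last approximant of each inner iteration.

For each step, record the index of the current nested iteration, the witness of the current outer approximant, and the witness of the inner approximant produced. Encode this record as a word $e\,w\,\#\,w'$. Here $w,w'$ are the two channel contents, and the letter $e$ holds the remaining data.

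No record is a subword of a later one. Indeed, a later witness $(d,t')$ in the same iteration lies outside an upward-closed set containing every earlier $t$ with the same $d$. Apply this to the outer witnesses if the outer rounds differ, and to the inner witnesses otherwise.

The records thus form a bad sequence over an alphabet of elementary size $q$. Its $i$-th word is shorter than $g^i(n)$, for a fixed elementary function $g$ and an elementary bound $n$ on the initial data. By [21], such a sequence has length at most $h_{\omega^{\omega^{q-1}}}((q-1)n)$, where $h(x)=x\,g(x)$ and $(h_\xi)$ is the length hierarchy based on $h$. For elementary $h$ and $q$, the resulting running time is within $\mathbf F_{\omega^\omega}$ [20, Section 4].

For the lower bound, reachability of a location $q_f$ in a lossy channel system $\mathcal S$ is $\mathbf F_{\omega^\omega}$-hard [12, 20]. In $\mathcal D$, give the player the goal $\mathrm{AS}(\Box S)$, so that every strategy is in the core. By the proof of Lemma 6, E-Core holds for $\mathrm{AS}(\Diamond q_f)$ exactly when $q_f$ is reachable. Likewise, A-Core holds for $\mathrm{AS}(\Box\neg q_f)$ exactly when it is not. The class is closed under complement. ∎

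## 8 Disjunctive Goals and Nash Equilibria

Both extensions considered here let a reachability objective simulate a Büchi objective. We modify $\mathcal D$ into a two-player arena $\mathcal D'$, in which player 1 controls the locations of $\mathcal D$.

Make $\mathit{fail}$ a sink, and add sinks $\mathit{stop}$ and $\mathit{caught}$. A successful read at $\mathit{test}$ now leads to a new location $d$. There, player 1 chooses whether to *check*, while player 2 plays $x$ or $y$. No channel operation is performed.

- Action $x$ leads to $\mathit{stop}$ or $c_\sharp$, each with probability $1/2$.
- Action $y$ leads to $\mathit{caught}$ if player 1 checks, and to $c_\sharp$ otherwise.

Let $\tau_y$ be the strategy that always plays $y$.

**Lemma 20.** *Suppose that $\mathcal S$ is bounded and $(\sigma_1,\sigma_2)$ almost surely reaches $\{\mathit{fail},\mathit{stop}\}$. Then $(\sigma_1,\tau_y)$ almost surely reaches $\{\mathit{fail},\mathit{caught}\}$.*

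*Proof.* Let $h$ be a history that ends outside the sinks and outside $d$, and has positive probability under $(\sigma_1,\tau_y)$. It also has positive probability under $(\sigma_1,\sigma_2)$, because both $x$ and $y$ can lead from $d$ to $c_\sharp$.

From $h$, the profile $(\sigma_1,\sigma_2)$ almost surely reaches $d$ or $\mathit{fail}$. The two profiles induce the same behaviour until then, so $(\sigma_1,\tau_y)$ does too.

Hence, under $(\sigma_1,\tau_y)$, almost every play reaches $\{\mathit{fail},\mathit{caught}\}$ or tests infinitely often without failing. The latter has probability $0$, as in Lemma 6. ∎

**Proposition 21.** *E-Core is undecidable when goals are Boolean combinations of almost-sure reachability and safety objectives, even with two players and an almost-sure reachability property.*

*Proof.* Consider
$$\Phi_1=\big(\mathrm{NZ}(\Diamond\mathit{caught})\vee\mathrm{AS}(\Diamond\{\mathit{fail},\mathit{stop}\})\big)\wedge\mathrm{NZ}(\Box\neg\{\mathit{fail},\mathit{caught}\}).$$
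We claim that player 1 forces $\Phi_1$ in $\mathcal D'$ exactly when $\mathcal S$ is unbounded.

If $\mathcal S$ is unbounded, she follows Lemma 6 and checks with probability $2^{-n}$ at the $n$-th visit to $d$. With positive probability she neither checks nor fails, which gives the second conjunct. If player 2 ever plays $y$ with positive probability, then $\mathit{caught}$ has positive probability. Otherwise $\{\mathit{fail},\mathit{stop}\}$ is reached almost surely.

If $\mathcal S$ is bounded, a strategy forcing $\Phi_1$ must almost surely reach $\{\mathit{fail},\mathit{stop}\}$ when player 2 always plays $x$. By Lemma 20, it violates the second conjunct against $\tau_y$.

Now apply the exit construction of Proposition 8. Take $\Gamma=\mathrm{AS}(\Diamond\mathit{exit})$, and add $\mathit{exit}$ to the set avoided in the second conjunct. ∎

A profile is a *Nash equilibrium* if no loser can become a winner by changing only her own strategy.

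**Theorem 22.** *It is undecidable whether some Nash equilibrium satisfies $\Gamma$, and whether all do. This holds for two players whose goals, like $\Gamma$, are single almost-sure reachability objectives.*

*Proof.* Add an initial move that enters $\mathcal D'$ with probability $1/2$. Otherwise it leads to a location where player 2 chooses between $\mathit{stop}$ and a new sink $\mathit{gift}$. Let
$$\Phi_1=\mathrm{AS}(\Diamond\{\mathit{fail},\mathit{stop},\mathit{gift}\}),\qquad\Phi_2=\mathrm{AS}(\Diamond\{\mathit{fail},\mathit{caught},\mathit{gift}\}).$$
Player 1 forces $\Phi_1$ by going to $\mathit{fail}$, so she wins in every equilibrium.

Suppose that $\mathcal S$ is bounded. By Lemma 20, in any equilibrium player 2 could win by choosing $\mathit{gift}$ and following $\tau_y$. So every equilibrium satisfies $\Phi_2$.

Suppose that $\mathcal S$ is unbounded. Let player 1 follow Lemma 6 without checking, and let player 2 choose $\mathit{stop}$ and always play $x$. Player 1 wins and player 2 loses. A deviation that plays $x$ with positive probability reaches $\mathit{stop}$ with positive probability. Any other deviation avoids all sinks with positive probability, by Lemma 6. So this profile is an equilibrium. It satisfies $\Gamma=\mathrm{AS}(\Diamond\{\mathit{fail},\mathit{stop}\})$.

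Because of the choice between $\mathit{stop}$ and $\mathit{gift}$, no profile satisfies both $\Gamma$ and $\Phi_2$. Thus some equilibrium satisfies $\Gamma$ exactly when $\mathcal S$ is unbounded. All equilibria satisfy $\Phi_2$ exactly when $\mathcal S$ is bounded. ∎

## 9 Concluding Remarks

We have classified the verification of the core in CSLCG for all conjunctive qualitative $\omega$-regular goals. The classification holds for unrestricted strategies, with or without shared randomness, and its decidable side has a tight hyper-Ackermannian bound.

Some neighbouring questions remain. Theorem 22 uses reachability goals, and we have not settled Nash equilibria for safety goals. Proposition 21 relies on the unbounded channel, so it does not resolve the question of [13] on Boolean combinations in finite games. Finally, our undecidability proofs use strategies with infinite memory. In view of [3, 7], a larger fragment may be decidable when all players have finite memory.

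## References

[1] D. Stan, M. Najib, A. W. Lin, P. A. Abdulla. Concurrent stochastic lossy channel games. *CSL*, 2024. arXiv:2311.17037.

[2] P. A. Abdulla, N. Ben Henda, L. de Alfaro, R. Mayr, S. Sandberg. Stochastic games with lossy channels. *FoSSaCS*, 2008.

[3] P. A. Abdulla, L. Clemente, R. Mayr, S. Sandberg. Stochastic parity games on lossy channel systems. *Log. Methods Comput. Sci.* 10(4), 2014.

[4] L. de Alfaro, T. A. Henzinger. Concurrent omega-regular games. *LICS*, 2000.

[5] L. de Alfaro, T. A. Henzinger, O. Kupferman. Concurrent reachability games. *Theor. Comput. Sci.* 386, 2007.

[6] C. Baier, N. Bertrand, Ph. Schnoebelen. On computing fixpoints in well-structured regular model checking, with applications to lossy channel systems. *LPAR*, 2006.

[7] C. Baier, N. Bertrand, Ph. Schnoebelen. Verifying nondeterministic probabilistic channel systems against ω-regular linear-time properties. *ACM Trans. Comput. Log.* 9(1), 2007.

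[8] N. Bertrand, Ph. Schnoebelen. Solving stochastic Büchi games on infinite arenas with a finite attractor. *QAPL*, 2013. arXiv:1207.4577.

[9] L. Brice, T. A. Henzinger, A. Montaseri, A. Shafiee, K. S. Thejaswini. Randomise alone, reach as a team. arXiv:2603.07094, 2026.

[10] L. Brice, T. A. Henzinger, K. S. Thejaswini. Finding equilibria: simpler for pessimists, simplest for optimists. arXiv:2502.05316, 2025.

[11] L. Brice, T. A. Henzinger, K. S. Thejaswini. Algorithms for equilibria in concurrent stopping games. arXiv:2607.24219, 2026.

[12] P. Chambart, Ph. Schnoebelen. The ordinal recursive complexity of lossy channel systems. *LICS*, 2008.

[13] M. Graf, A. Lin, R. Majumdar. Solving qualitative multi-objective stochastic games. arXiv:2602.12927, 2026.

[14] J. Gutierrez, L. Hammond, A. W. Lin, M. Najib, M. Wooldridge. Rational verification for probabilistic systems. *KR*, 2021.

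[15] J. Gutierrez, S. Kraus, M. Wooldridge. Cooperative concurrent games. *AAMAS*, 2019.

[16] G. Higman. Ordering by divisibility in abstract algebras. *Proc. London Math. Soc.* (3) 2, 1952.

[17] L. H. Landweber. Decision problems for ω-automata. *Math. Systems Theory* 3, 1969.

[18] Z. Manna, A. Pnueli. A hierarchy of temporal properties. *PODC*, 1990.

[19] R. Mayr. Undecidable problems in unreliable computations. *Theor. Comput. Sci.* 297, 2003.

[20] S. Schmitz. Complexity hierarchies beyond elementary. *ACM Trans. Comput. Theory* 8(1), 2016.

[21] S. Schmitz, Ph. Schnoebelen. Multiply-recursive upper bounds with Higman's lemma. *ICALP*, 2011. arXiv:1103.4399.
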